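\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\cmax}{c_{\mathrm{max}}}
\newcommand{\Dmax}{D_{\mathrm{max}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\myspan}{Span}

\begin{document}

\title[Complete Intersection Sandpile Graphs]{A Short Proof of the Characterization of Complete Intersection Sandpile Graphs}
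\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perkinson, Perlman, and Wilmes showed that the Laplacian lattice ideal of a
directed multigraph is a complete intersection exactly when the lattice is that
of a completely wired graph. Their proof rests on the theory of mixed dominating
matrices. We prove the theorem from the definitions, assembling the wired graph
by a pigeonhole argument modeled on Delorme's work on numerical semigroups. Short
proofs are also given for the other three results announced in their abstract:
the construction of Gorenstein ideals by wiring, the duality between recurrent
and superstable configurations, and the description of the top Betti number.
\end{abstract}

\maketitle

\section{Introduction}
This paper is a companion to the {\em Primer for the algebraic geometry of
sandpiles} of Perkinson, Perlman, and Wilmes~\cite{PPW}. No result of that paper
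is assumed. For the main theorem, the reader needs only the Matrix-Tree theorem
and the graded form of Nakayama's lemma.

In the sandpile model, a vertex of a graph fires by sending a grain of sand along
each of its outgoing edges. Record a distribution of sand as a monomial, and
identify two monomials when firings and reverse firings lead from one to the
other. The resulting relations form the {\em homogeneous toppling ideal}. For a
graph with $n+1$ vertices it defines finitely many points in $\mathbb{P}^n$, and
it is a {\em complete intersection} if $n$ equations generate it.

The abstract of~\cite{PPW} announces four results. We take the first as the main
theorem: the complete intersections are precisely the ideals of the {\em
completely wired} graphs, those built from single vertices by repeatedly wiring
one graph into another \cite[Theorems 8.11 and 8.13]{PPW}. Its proof there is a
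reduction to two outside theorems. One is the criterion of Morales and
Thoma~\cite[Theorem 3.9]{MT} in terms of mixed dominating matrices, which uses a
height computation and a theorem of Fischer and Shapiro~\cite{FS}. The other is
the decomposition theorem for these matrices, due to Fischer, Morris, and
Shapiro~\cite{FMS}. For related criteria, see Eto~\cite{Eto} and L\'opez and
Villarreal~\cite{LV}.

Our aim is to replace both theorems by a count. Start with the $n+1$ vertices as
separate blocks and with $n$ binomial generators. While there is more than one
block, each block supports a monomial of a generator not yet used. Blocks
outnumber unused generators, so two blocks share a generator, and it prescribes
how to wire one into the other.

The paper is arranged as follows. Sections~2 and~3 fix notation and prove two
elementary lemmas on lattice ideals. The second is the gluing lemma of
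Rosales~\cite{Rosales}, in the form given in~\cite[Theorem 2.6]{MT}.

Section~4 proves the main theorem, Theorem~\ref{thm:main}. The idea of merging
blocks of variables one binomial at a time belongs to Delorme~\cite{Delorme}, who
used it for numerical semigroups (his {\em suites distingu\'ees}), and our count
is an adaptation of his method. His theorem concerns lattices with torsion-free
quotient, whereas here the torsion is the object of interest. Our contribution is
to observe that the method is indifferent to torsion and can be run directly on
graphs, with a closed formula for the new edge weights. A reader who wants only
the main theorem may stop there.

Section~5 treats the duality between recurrent and superstable configurations
\cite[Corollary 5.15]{PPW}. Proofs without Gr\"obner bases are already known. The
one included here is a condensed variant of that of Guzm\'an and
Klivans~\cite{GK}, and we claim no new idea in it.

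Section~6 obtains the top Betti number \cite[Theorem 7.7]{PPW} without Hochster's
formula or the Riemann-Roch theorem. It combines a socle computation, in the
spirit of Manjunath and Sturmfels~\cite{MS}, with the vertex orderings of
Dhar~\cite{Dhar} and of Baker and Norine~\cite{BN}. (All of the Betti numbers are
now known, by longer arguments~\cite{MSW,MoSh}.) The section ends with the
Gorenstein construction \cite[Theorem 8.31]{PPW} and its converse. These follow
from the gluing lemma by the mapping cone that Gimenez and Srinivasan~\cite{GS}
use for glued semigroups.

\section{Sandpiles}
Let $V$ be a set of $n+1$ vertices. Elements $D=\sum_vD_v\,v$ of the free Abelian
group $\Z V$ are {\em divisors}. They are compared coefficientwise, and $\N V$ is
the set of those with $D\geq0$. Put $\deg(D)=\sum_vD_v$, and let $\Z V_0$ be the
group of divisors of degree zero. By a {\em lattice on $V$} we mean a subgroup
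$\Lap\subseteq\Z V_0$ of rank $n$. Its index $N$ in $\Z V_0$ is finite, and
\begin{equation}\label{eq:index}
N\cdot\Z V_0\subseteq\Lap.
\end{equation}

\begin{definition}
A {\em sandpile graph} $G$ on $V$ consists of edge weights $\wt(u,v)\in\N$, for
$u,v\in V$, and a {\em sink} $s\in V$ that can be reached from every vertex along
directed edges of positive weight. Write $\outdeg(v)=\sum_u\wt(v,u)$ and
$\tV=V\setminus\{s\}$. The sink is {\em absolute} if $\outdeg(s)=0$. The {\em
Laplacian} $\Delta\colon\Z V\to\Z V$ is given by
\[
\Delta(v)=\sum_{u\in V}\wt(v,u)\,(v-u),
\]
and its image is the {\em Laplacian lattice} of $G$.
\end{definition}

Deleting the row and column of $s$ gives the {\em reduced Laplacian}
$\tD\colon\Z\tV\to\Z\tV$. By the Matrix-Tree theorem, $\det\tD$ is the weighted
number of spanning trees directed into $s$, which is positive. So the Laplacian
lattice is a lattice on $V$. We write $D\sim D'$ if $D-D'$ belongs to it, and we
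set $|D|=\{F\in\N V:F\sim D\}$.

\section{Lattice ideals}
Let $S=\C[x_v:v\in V]$, and let $\mathfrak{m}$ be the ideal generated by the
variables. The {\em lattice ideal} of a lattice $\Lap$ on $V$ is
\[
I(\Lap)=\myspan_{\C}\{x^a-x^b: a,b\in\N V,\ a-b\in\Lap\}.
\]
It is the kernel of the natural map from $S$ to the group algebra
$\C[\Z V/\Lap]$. A {\em binomial} of $I(\Lap)$ will mean a nonzero member of the
displayed spanning set. Its two monomials have the same positive degree.

\begin{definition}
The ideal $I(\Lap)$ is a {\em complete intersection} if it can be generated by $n$
homogeneous polynomials. The {\em homogeneous toppling ideal} of a sandpile graph
is the ideal of its Laplacian lattice.
\end{definition}

\begin{remark}
The variables are units in the group algebra, so they are nonzerodivisors modulo
$I(\Lap)$. Hence $I(\Lap)$ is the homogenization of the ideal obtained from it by
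setting $x_s=1$. For a graph with absolute sink, the latter is the lattice ideal
of the image of $\tD$, so $I(\Lap)$ is the ideal written $I(G)^h$ in~\cite{PPW}.
\end{remark}

\begin{lemma}\label{lemma:binomials}
A complete intersection $I=I(\Lap)$ is generated by at most $n$ binomials
$x^a-x^b$, and the corresponding differences $a-b$ span $\Lap$.
\end{lemma}
\begin{proof}
The vector space $I/\mathfrak{m}I$ has dimension at most $n$ and is spanned by
binomials. Binomials forming a basis generate $I$, by Nakayama's lemma. Let
$\Lap'\subseteq\Lap$ be the span of their differences. The map
$S\to\C[\Z V/\Lap']$ kills these generators, so it kills every binomial of $I$.
Therefore $\Lap\subseteq\Lap'$.
\end{proof}

\begin{definition}
Let $\Lap_1$ and $\Lap_2$ be lattices on disjoint sets $V_1$ and $V_2$. A {\em
gluing} of them is a lattice on $V_1\sqcup V_2$ of the form
\begin{equation}\label{eq:gluing}
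\Lap=\Lap_1+\Lap_2+\Z(a-b),
\end{equation}
where $a\in\N V_1$ and $b\in\N V_2$ have the same positive degree.
\end{definition}

\begin{lemma}[\cite{Rosales}, \cite{MT}]\label{lemma:gluing}
The ideal of the gluing~\eqref{eq:gluing} is generated by $I(\Lap_1)$,
$I(\Lap_2)$, and $x^a-x^b$.
\end{lemma}
\begin{proof}
These generate an ideal $J\subseteq I(\Lap)$. Take a binomial
$x^px^q-x^{p'}x^{q'}$ of $I(\Lap)$, with $p,p'\in\N V_1$ and $q,q'\in\N V_2$. For
some integer $k$ we have $p-p'-ka\in\Lap_1$ and $q-q'+kb\in\Lap_2$. Exchanging the
two monomials if necessary, assume $k\geq0$. Then, modulo $J$,
\[
x^px^q\equiv x^{p'}x^{ka}x^q\equiv x^{p'}x^{kb}x^q\equiv x^{p'}x^{q'}.\qedhere
\]
\end{proof}

\section{Complete intersections}
\begin{definition}[\cite{PPW}]
Let $G_1$ and $G_2$ be sandpile graphs on disjoint sets $V_1$ and $V_2$, with
absolute sinks $s_1$ and $s_2$. Form $G$ from their union by adding edges with
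tail $s_1$, at least one of which ends in $V_2$. Thus $s_2$ is an absolute sink
for $G$. Let $D$ be the restriction to $V_1$ of $\Delta_G(s_1)$. We call $G$ a
{\em wiring of $G_1$ into $G_2$} if $|D|\neq\emptyset$ on $G_1$.

The {\em completely wired} graphs form the smallest class that contains the
edgeless one-vertex graphs and is closed under wiring.
\end{definition}

\begin{lemma}\label{lemma:wiring}
Let $\Lap_i$ be the Laplacian lattice of $G_i$. The Laplacian lattices of the
wirings of $G_1$ into $G_2$ are exactly the gluings of $\Lap_1$ and $\Lap_2$.
\end{lemma}
\begin{proof}
The Laplacian lattice of a wiring $G$ is $\Lap_1+\Lap_2+\Z\,\Delta_G(s_1)$, and
$\Delta_G(s_1)=D-b$ with $0\neq b\in\N V_2$. Replacing $D$ by some $a\in|D|$
gives~\eqref{eq:gluing}.

Conversely, let $a$ and $b$ be as in~\eqref{eq:gluing}, of degree $d$, and let $N$
be the index of~$\Lap_1$. Join $s_1$ to each $v\in V_1\setminus\{s_1\}$ with weight
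$(N-1)a_v$ and to each $v\in V_2$ with weight~$b_v$. Then
\[
\Delta_G(s_1)=(N-1)(d\,s_1-a)+(d\,s_1-b)=N(d\,s_1-a)+a-b.
\]
By~\eqref{eq:index}, $N(d\,s_1-a)\in\Lap_1$. So $a\in|D|$, and $G$ is a wiring with
Laplacian lattice~\eqref{eq:gluing}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Lap$ be a lattice on $V$. Then $I(\Lap)$ is a complete intersection if and
only if $\Lap$ is the Laplacian lattice of a completely wired graph on $V$.
\end{thm}
\begin{proof}
The ideal of a one-vertex graph is zero. By Lemmas~\ref{lemma:wiring}
and~\ref{lemma:gluing}, each wiring adds one generator, and a completely wired
graph on $n+1$ vertices is built with $n$ wirings. So its ideal is a complete
intersection.

Conversely, suppose $I(\Lap)$ is a complete intersection, and fix binomial
generators as in Lemma~\ref{lemma:binomials}. For $k=n+1,n,\dots,1$, we will
partition $V$ into $k$ blocks and mark some generators as {\em used}, so that:
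\begin{enumerate}
\item[(i)] fewer than $k$ generators are unused;
\item[(ii)] the variables of each used generator lie in a single block;
\item[(iii)] each block carries a completely wired graph whose Laplacian lattice
is spanned by the differences $a-b$ of the used generators $x^a-x^b$ in that
block.
\end{enumerate}
For $k=n+1$, take singletons and leave every generator unused.

Suppose $k\geq2$. For a block $U$, let $1_U\in\C^V$ be the point with coordinates
$1$ on $U$ and $0$ elsewhere. Choose $u\in U$ and $w\notin U$.
By~\eqref{eq:index}, $I(\Lap)$ contains $x_u^N-x_w^N$, which does not vanish at
$1_U$. Hence some generator $f_U$ does not vanish there. In particular, one
monomial of $f_U$ has all of its variables in $U$. Also, $f_U$ is unused: by~(ii),
the monomials of a used generator are either both $1$ or both $0$ at $1_U$.

By~(i), there are two different blocks $U$ and $W$ with $f_U=f_W$. A nonconstant
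monomial cannot have all of its variables in both blocks. So this generator is
$\pm(x^a-x^b)$ with $a\in\N U$ and $b\in\N W$. By Lemma~\ref{lemma:wiring}, we can
wire the graph on $U$ into the graph on $W$ so as to adjoin $a-b$ to the sum of
their lattices. Merge $U$ with $W$, and mark the generator as used. Now
(i)--(iii) hold for $k-1$.

At $k=1$ every generator is used. By~(iii) and Lemma~\ref{lemma:binomials}, we have
a completely wired graph on $V$ with Laplacian lattice $\Lap$.
\end{proof}

\begin{example}
Take the generators $x_1^2-x_2^2$, $x_3^3-x_4^3$, and $x_1x_2-x_3x_4$. The first
merges $\{v_1\}$ with $\{v_2\}$ through an edge $(v_1,v_2)$ of weight $2$. The
second merges $\{v_3\}$ with $\{v_4\}$ through an edge $(v_3,v_4)$ of weight $3$.
The third merges the two remaining blocks. Here $a=v_1+v_2$, $b=v_3+v_4$, and
$N=2$, so we add an edge of weight $1$ from $v_2$ to each other vertex.
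\end{example}

\section{Superstables}
Let $G$ be any sandpile graph. A {\em configuration} is an element of $\Z\tV$. Two
configurations are {\em equivalent} if they differ by an element of the image of
$\tD$. That image has finite index, so each class has members with all
coefficients as large, or as negative, as we please.

Put $\cmax=\sum_{v\in\tV}(\outdeg(v)-1)v$, and call $a$ {\em stable} if
$a\leq\cmax$. {\em Firing} $v\in\tV$ replaces $a$ by $a-\tD v$, and it is {\em
legal} if $a_v\geq\outdeg(v)$. We write $a\to r$ if a sequence of legal firings
leads from $a$ to $r$. In that case $r=a-\tD\sigma$, where the {\em script}
$\sigma$ counts the firings of each vertex.

\begin{definition}
A stable configuration $r\geq0$ is {\em recurrent} if for every configuration $a'$
there is an $a\geq a'$ with $a\to r$. A configuration $c\geq0$ is {\em superstable}
if no nonzero $\rho\in\N\tV$ satisfies $c-\tD\rho\geq0$.
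\end{definition}

\begin{prop}\label{prop:superstable}
Let $a\geq\cmax$. Then $a\to r$ for some stable $r$. For any such $r$, the
configuration $c=\cmax-r$ is the unique superstable equivalent to $\cmax-a$, and
\begin{equation}\label{eq:least}
\rho\in\Z\tV\ \text{ and }\ c-\tD\rho\geq0\quad\Longrightarrow\quad\rho\leq0.
\end{equation}
\end{prop}
\begin{proof}
Let $e=a-\tD\tau$ be any stable configuration equivalent to $a$. Then
$\tD\tau\geq0$. This forces $\tau\geq0$. Indeed, if $U=\{v\in\tV:\tau_v<0\}$ were
nonempty, some edge would leave it, giving
\[
\sum_{v\in U}(\tD\tau)_v=\sum_{v\in U,\ u\in V\setminus U}\tau_v\wt(v,u)
-\sum_{v\in U,\ u\in\tV\setminus U}\tau_u\wt(u,v)<0.
\]
Next, every legal firing sequence from $a$ has script $\sigma\leq\tau$. For if
$\sigma\leq\tau$ so far and $\sigma_v=\tau_v$, then $(a-\tD\sigma)_v\leq e_v$, and
$v$ cannot fire next. Thus legal firing ends, at a stable $r=a-\tD\sigma$.

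If $c-\tD\rho\geq0$, then $a-\tD(\sigma-\rho)$ is stable. Taking it for $e$ gives
$\sigma\leq\sigma-\rho$. This proves~\eqref{eq:least}, so $c$ is superstable. If
$c'=c-\tD\rho$ is superstable too, then $-\rho\geq0$ and $c'-\tD(-\rho)=c\geq0$,
whence $\rho=0$.
\end{proof}

In particular, every class contains exactly one superstable, and every
superstable satisfies~\eqref{eq:least}.

\begin{cor}\label{cor:duality}
The map $c\mapsto\cmax-c$ is a bijection from the superstable configurations to
the recurrent configurations.
\end{cor}
\begin{proof}
If $r$ is recurrent, then $a\to r$ for some $a\geq\cmax$, so $\cmax-r$ is
superstable. Now let $c$ be superstable. Given $a'$, choose $a$ equivalent to
$\cmax-c$ with $a\geq a'$ and $a\geq\cmax$. By uniqueness, $a\to\cmax-c$. This
configuration is stable, and it is nonnegative because legal firing preserves
nonnegativity.
\end{proof}

\section{Resolutions}
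\subsection{Betti numbers}
Let $G$ be a sandpile graph with Laplacian lattice $\Lap$. The ring $A=S/I(\Lap)$
is graded by $\Z V/\Lap$. Its {\em Betti numbers}
$\beta_{i,D}=\dim_{\C}\Tor_i^S(A,\C)_D$ count the generators in its minimal free
resolution, and $\beta_i$ is their sum over the classes $D$. Write
$\vec{1}=\sum_{v\in V}v$.

Call a divisor $\nu$ {\em unwinnable} if $|\nu|=\emptyset$, and {\em maximal
unwinnable} if, in addition, $|\nu+v|\neq\emptyset$ for every $v\in V$. The {\em
socle} of $A/(x_s)$ is the subspace killed by all of the variables.

\begin{lemma}\label{lemma:socle}
The last nonzero Betti number is $\beta_n$, and it is the dimension of the socle of
$A/(x_s)$. We have $\beta_{n,D}=1$ if $D-\vec{1}$ is maximal unwinnable, and
$\beta_{n,D}=0$ otherwise.
\end{lemma}
\begin{proof}
Since $x_s$ is a nonzerodivisor on $A$, the groups $\Tor^S_i(A,\C)$ are the Koszul
homology of $A/(x_s)$ with respect to the other $n$ variables
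(see~\cite{Eisenbud}). They vanish for $i>n$, and for $i=n$ we get the socle, with
degrees raised by $\vec{1}-s$. The socle is nonzero because $A/(x_s)$ is
finite-dimensional, by~\eqref{eq:index}.

Now $A$ has one basis element for each class $F$ with $|F|\neq\emptyset$. That
element survives in $A/(x_s)$ exactly when $|F-s|=\emptyset$, and it is then killed
by $x_v$ exactly when $|F-s+v|\neq\emptyset$. So the socle has one basis element
for each class $F$ with $F-s$ maximal unwinnable. Set $D=F+\vec{1}-s$.
\end{proof}

\subsection{Minimal recurrents}
In this subsection, $G$ is undirected and loopless, $n\geq1$, and $\#E$ is the
number of edges, counted with weight. For a total ordering $\prec$ of $V$, define
the divisor $\nu_{\prec}$ by
\[
(\nu_{\prec})_v=-1+\sum_{u\prec v}\wt(u,v).
\]
Its degree is $\#E-\#V$. Call $\prec$ {\em rooted} if each vertex other than $s$
has an earlier neighbor. In that case $s$ comes first, and $\nu_{\prec}+s$ is a
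nonnegative configuration.

\begin{lemma}[cf.~\cite{BN}, \cite{Dhar}]\label{lemma:orders}\
\begin{enumerate}
\item Each divisor is equivalent to a unique $c+ks$ with $c$ superstable and
$k\in\Z$. It is unwinnable if and only if $k<0$.
\item Each $\nu_{\prec}$ is unwinnable. If $\prec$ is rooted, then $\nu_{\prec}+s$
is superstable.
\item If $c$ is superstable, then $c-s\leq\nu_{\prec}$ for some rooted $\prec$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\Delta\vec{1}=0$, we have $\Lap=\Delta(\Z\tV)$, so
Proposition~\ref{prop:superstable} gives the first claim. If $k\geq0$, then
$c+ks\geq0$. Conversely, if $c+ks-\Delta\rho\geq0$ with $\rho\in\Z\tV$, then
$\rho\leq0$ by~\eqref{eq:least}, and the coefficient of $s$ shows that $k\geq0$.

(2) Given $\sigma\in\Z V$, let $v$ be the first vertex at which $\sigma$ attains
its maximum. Then
\[
(\Delta\sigma)_v=\sum_u\wt(u,v)(\sigma_v-\sigma_u)\geq\sum_{u\prec v}\wt(u,v),
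\]
so $\nu_{\prec}-\Delta\sigma$ is negative at $v$. For the second claim, note that
$v\neq s$ when $0\neq\sigma\in\N\tV$.

(3) List $s$ first. While vertices remain, let $\sigma$ be their sum. Then
$c-\tD\sigma$ is negative at some vertex $v$, necessarily an unlisted one. This
says that $c_v$ is less than the number of edges from $v$ to listed vertices. List
$v$ next.
\end{proof}

A recurrent $r$ is {\em minimal} if no $r-v$ with $v\in\tV$ is recurrent. Let
$\Dmax=\sum_{v\in V}(\outdeg(v)-1)v$, and call a divisor {\em stable} if it is at
most $\Dmax$. A divisor $D$ is {\em alive} if it is equivalent to no stable
divisor, and {\em minimally alive} if, in addition, no $D-v$ is alive. In other
words, $D$ is minimally alive when $\Dmax-D$ is maximal unwinnable.

\begin{thm}\label{thm:betti}
The top Betti number $\beta_n$ equals the number of minimal recurrent
configurations. Moreover, $\beta_{n,D}\neq0$ exactly when $D$ is minimally alive,
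and then $\beta_{n,D}=1$ and $\deg(D)=\#E$.
\end{thm}
\begin{proof}
By Lemma~\ref{lemma:orders}, a divisor is unwinnable exactly when it is equivalent
to one bounded above by some $\nu_{\prec}$. All the $\nu_{\prec}$ have the same
degree, so their classes are the maximal unwinnable ones. Reversing the ordering
replaces $\nu_{\prec}$ by $\Dmax-\vec{1}-\nu_{\prec}$. Hence $D-\vec{1}$ is maximal
unwinnable if and only if $\Dmax-D$ is. With Lemma~\ref{lemma:socle}, this proves
the second sentence of the theorem.

By Lemma~\ref{lemma:orders}(1), each maximal unwinnable class has a unique
representative $c-s$ with $c$ superstable, and no $c+v$ is then superstable.
Conversely, suppose $c$ is superstable and no $c+v$ is. By parts~(2) and~(3), $c$
is bounded above by a superstable $\nu_{\prec}+s$. Every configuration between the
two is superstable, so $c-s=\nu_{\prec}$, which is maximal unwinnable. Thus
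$\beta_n$ counts the maximal superstables, and Corollary~\ref{cor:duality} matches
these with the minimal recurrents.
\end{proof}

\begin{remark}
In~\cite{PPW}, ``alive'' is worded as saying that $|D|$ has no stable member. The
two versions agree when $|D|\neq\emptyset$. Indeed, if $F\in|D|$ and
$F-\Delta\tau$ is stable, we may assume $\tau\geq0$ by adding a multiple of
$\vec{1}$. As in Proposition~\ref{prop:superstable}, legal firing from $F$ is then
bounded by $\tau$, so it ends at a stable member of $|D|$. In either version, a
minimally alive $D$ has $|D-v|\neq\emptyset$ for all $v$; in ours, this is because
$\deg(D-v)>\#E-\#V$. So the minimally alive divisors are the same.
\end{remark}

\subsection{Gorenstein sandpile graphs}
We return to directed graphs. A sandpile graph is {\em Gorenstein} if the Artinian
reduction $A/(x_s)$ has a one-dimensional socle. By Lemma~\ref{lemma:socle}, this
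means that $B_G(t)=\sum_i\beta_it^i$ has leading coefficient $1$.

\begin{thm}\label{thm:gorenstein}
If $G$ is a wiring of $G_1$ into $G_2$, then
\[
B_G(t)=(1+t)\,B_{G_1}(t)\,B_{G_2}(t).
\]
In particular, $G$ is Gorenstein if and only if both $G_1$ and $G_2$ are.
\end{thm}
\begin{proof}
Let $A_i$ be the ring of $G_i$. By Lemmas~\ref{lemma:wiring}
and~\ref{lemma:gluing}, $A=(A_1\otimes_{\C}A_2)/(f)$ with $f=x^a-x^b$. Grade
$A_1\otimes_{\C}A_2$ by degree in the variables of $V_1$. The top component of $f$
is then the nonzerodivisor $x^a$, so $f$ is a nonzerodivisor. The tensor product
over $\C$ of the minimal resolutions of $A_1$ and $A_2$ minimally resolves
$A_1\otimes_{\C}A_2$. The mapping cone of multiplication by $f$ on this complex
therefore resolves $A$, and it is minimal because $f\in\mathfrak{m}$. Comparing
ranks gives the formula.
\end{proof}

We close by recovering the undirected form of the characterization
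\cite[Theorem 8.28]{PPW}.

\begin{cor}
Let $G$ be an undirected sandpile graph. The following conditions are equivalent:
\begin{enumerate}
\item apart from loops, $G$ is a weighted tree;
\item its homogeneous toppling ideal is a complete intersection;
\item $G$ is Gorenstein.
\end{enumerate}
\end{cor}
\begin{proof}
Loops do not affect $\Delta$, so delete them. For an edge $\{u,v\}$ of a tree,
summing $\Delta$ over the vertices on the side of $u$ gives $\wt(u,v)(u-v)$. These
divisors therefore span the Laplacian lattice. They also span the lattice of the
same tree directed toward $s$, which can be wired one vertex at a time. So (1)
implies (2) by Theorem~\ref{thm:main}. Next, (2) implies (3) by
Theorems~\ref{thm:main} and~\ref{thm:gorenstein}.

Finally, suppose $G$ has a cycle $u_0,u_1,\dots,u_k$ with $k\geq2$, where $u_0$ is
the end of a shortest path from $s$ to the cycle. List that path, follow it by
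either $u_1,\dots,u_k$ or $u_k,\dots,u_1$, and extend both lists to rooted
orderings. The two divisors $\nu_{\prec}$ differ at $u_1$, so they are inequivalent
by Lemma~\ref{lemma:orders}. Both are maximal unwinnable, whence $\beta_n\geq2$.
\end{proof}

\end{document}
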